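\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of scattering for the cubic wave equation]{A short proof of scattering for the radial $3d$ cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson and Lawrie proved that a radial solution of the focusing or defocusing cubic wave equation on $\R^{1+3}$ is global and scatters if it stays bounded in $\dot H^{1/2}\times\dot H^{-1/2}$. We give a direct proof of their theorem, using d'Alembert's formula, the $L^4$ Strichartz estimate, and Gronwall's inequality in the variable $\log r$. The argument needs no concentration compactness, no gain of regularity, and no conserved or monotone quantity.
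\end{abstract}

\maketitle

\section{Introduction}

We study real-valued radial solutions of
\begin{equation}\label{eq}
u_{tt}-\Delta u+\mu u^3=0,\qquad \vec u(0)=(u_0,u_1),
\end{equation}
on $\R^{1+3}$, where $\vec u=(u,u_t)$. The equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. We write $u=u(t,r)$ with $r=|x|$. The symmetry $u\mapsto\la u(\la t,\la x)$ preserves the norm of the data in
\[
\HH:=\dot H^{1/2}\times\dot H^{-1/2}(\R^3).
\]
The problem is locally well-posed in $\HH$, and small solutions scatter. Large focusing solutions can blow up, as one sees by localizing the solution $\sqrt2/(T-t)$. The following theorem of Dodson and Lawrie~\cite{DL} says that scattering can fail only if the critical norm is unbounded.

\begin{thm}\label{main}
Let $\mu\in\{\pm1\}$, and let $u$ be a radial solution of~\eqref{eq} with maximal interval of existence $I_{\max}=(T_-,T_+)$. Assume that
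\begin{equation}\label{bound}
\sup_{t\in I_{\max}}\|\vec u(t)\|_{\HH}\le A<\infty .
\end{equation}
Then $I_{\max}=\R$ and $u\in L^4(\R^{1+3})$. Moreover, there are radial free waves $u_L^\pm$ with data in $\HH$ such that $\|\vec u(t)-\vec u_L^\pm(t)\|_\HH\to0$ as $t\to\pm\infty$.
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{main}. The results quoted without proof are the $L^4$ Strichartz estimate, the local theory that follows from it, and a one-dimensional Sobolev embedding. They are stated in Section~\ref{prelim}.

\begin{rem}
The proof treats each time direction separately: a bound on $[0,T_+)$ suffices for scattering forward in time. The sign of $\mu$ plays no role, because the nonlinearity is only ever estimated in absolute value.
\end{rem}

\subsection{History of the problem}

The local theory in $\HH$ is due to Lindblad and Sogge~\cite{LS}. The proof of Theorem~\ref{main} in~\cite{DL} uses the method of Kenig and Merle~\cite{KM08}. A profile decomposition~\cite{BG} produces a minimal counterexample whose orbit is precompact modulo scaling. Three double Duhamel arguments raise its regularity to $\dot H^{2/3}$, $\dot H^1$ and $\dot H^2$. It is then excluded by conservation of energy, a virial identity, and the blow-up theorem of Killip, Stovall and Visan~\cite{KSV} for non-positive energy.

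For the defocusing sign, Dodson~\cite{Dod} later removed the hypothesis~\eqref{bound}, using Fourier truncation, Morawetz estimates and hyperbolic coordinates. Du and Liu~\cite{DuLiu} recently extended this approach to inverse-square potentials. It relies on the positivity of the energy and does not cover $\mu=-1$.

For radial solutions with nonlinearity $\pm|u|^{p-1}u$, the counterpart of Theorem~\ref{main} was proved by Shen~\cite{Sh13} for $3<p<5$. The range $p>5$ is due to Kenig and Merle~\cite{KM11} and to Duyckaerts, Kenig and Merle~\cite{DKM14}. Refinements for $p>3$, $p\ne5$, appear in~\cite{DR,DY}. All of these proofs use profile decompositions.

The closest ancestor of our argument is the channel of energy method of Duyckaerts, Kenig and Merle~\cite{DKM11,DKM13}. We take from it the principle that radiation in the two time directions controls a radial wave outside a light cone, up to a multiple of $1/r$. Lemmas~\ref{rep} and~\ref{ext} below play the part of the radiation term and the regular part of a solution in~\cite{DKM13,DR}. Radiation fields go back to Friedlander~\cite{Fr}, and integration of $ru$ along characteristics is used in~\cite{KM11,Sh13}. Shen~\cite{Sh20,Sh25} has also used absent or weak radiation to constrain radial solutions. The step we have not seen elsewhere is Proposition~\ref{key}, which controls the coefficient of $1/r$ through all scales at once.

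\subsection{Outline of the proof of Theorem~\ref{main}}

Fix a time $t$ close to $T_+$. By the Huygens principle, it is enough to show that $u(s,x)$ is small in $L^4$ on the exterior cone $\{|x|>|s-t|\}$. There we solve the equation for $w=ru$ from large $r$ towards $r=0$. The data are the incoming wave at time $0$ and the outgoing wave at time $T_+$. Both have finite norm by~\eqref{bound}, so they contribute little at the relevant scales when $t$ is close to $T_+$.

Without radiation and nonlinearity, $w$ would be constant in the cone. We therefore follow an average $y(r)$ of $w$ at scale $r$. Roughly speaking, it satisfies
\[
|ry'(r)|\lesssim y(r)^2\,|y(r)|+\text{radiation}.
\]
By Hardy's inequality and~\eqref{bound}, $\int_0^\infty y^2\,dr/r\le CA^2$. This is exactly the integrability that Gronwall's inequality requires, and so smallness passes from large scales down to $r=0$.

Section~\ref{radiation} sets up the representation formulas, Section~\ref{gronwall} contains the Gronwall argument, and Section~\ref{end} completes the proof.

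\section{Preliminaries}\label{prelim}

\subsection{Strichartz estimates and the local theory}

We denote by $S(t)\vec\phi$ the free wave with data $\vec\phi=(\phi_0,\phi_1)$ at time $0$.

\begin{prop}[\cite{Str,LS}]\label{strich}
If $v_{tt}-\Delta v=F$ on $\R^{1+3}$ and $t_0\in\R$, then
\[
\|v\|_{L^4(\R^{1+3})}+\sup_t\|\vec v(t)\|_\HH\le C\big(\|\vec v(t_0)\|_\HH+\|F\|_{L^{4/3}(\R^{1+3})}\big).
\]
\end{prop}

\begin{prop}[\cite{LS}]\label{local}
For data in $\HH$, equation~\eqref{eq} in Duhamel form has a unique maximal solution with $\vec u\in C(I_{\max};\HH)$ and $u\in L^4(J\times\R^3)$ for every compact $J\subset I_{\max}$. If $u\in L^4([0,T_+)\times\R^3)$, then $T_+=\infty$ and $u$ scatters in $\HH$ to a free wave as $t\to\infty$. This free wave is radial if $u$ is.
\end{prop}

\subsection{Radial waves}

On the half-plane $\R\times(0,\infty)$, with coordinates $(s,\rho)$, we use the measure and the norms
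\[
d\nu=\frac{ds\,d\rho}{\rho^2},\qquad \|g\|_E:=\Big(\int_E|g|^4\,d\nu\Big)^{1/4}.
\]
For radial $v$ we have $\|v\|^4_{L^4(\R^{1+3})}=4\pi\int|\rho v|^4\,d\nu$. For radial $g$ and $t\in\R$, d'Alembert's formula reads
\begin{equation}\label{dal}
r\,\frac{\sin(t|\nabla|)}{|\nabla|}g\,(r)=\frac12\int_{|t-r|}^{|t+r|}\rho\, g(\rho)\,d\rho .
\end{equation}
To a point $P=(t,r)$ with $r\ge0$ we associate the sets
\begin{align*}
D^\pm(P)&:=\big\{(s,\rho):\ \pm(s-t)>0,\ \ \big|r-|s-t|\big|<\rho<r+|s-t|\big\},\\
\Gamma(P)&:=\big\{(s,\rho):\ \rho>r+|s-t|\big\}.
\end{align*}
By~\eqref{dal}, the functions $\frac1{2r}\int_{D^\pm(t,r)}g\,d\nu$ are the advanced and retarded solutions with source $F=r^{-3}g$. Proposition~\ref{strich} therefore gives an absolute constant $C_0$ such that
\begin{equation}\label{K}
\Big\|\int_{D^\pm(\,\cdot\,)}g\,d\nu\Big\|_{L^4(\nu)}\le C_0\|g\|_{L^{4/3}(\nu)} .
\end{equation}

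For a function $f$ on $\R$ we set
\begin{equation}\label{semi}
[f]_q^q:=\iint_{\R^2}\frac{|f(a)-f(b)|^q}{(a-b)^2}\,da\,db=\int|f(s+\rho)-f(s-\rho)|^q\,d\nu .
\end{equation}
The Sobolev embedding $\dot H^{1/2}(\R)\subset\dot B^{1/q}_{q,q}(\R)$, see~\cite[Chapter 2]{BCD}, says that for Schwartz functions
\begin{equation}\label{sob}
[f]_q\le C_q\|f\|_{\dot H^{1/2}(\R)},\qquad 2\le q<\infty .
\end{equation}
The next lemma is classical. For $q=2$, its last bound is Hardy's inequality.

\begin{lem}\label{free}
Let $\vec\phi\in\HH$ be radial. There is $f\in L^2_{\rm loc}(\R)$ such that, for every $t$,
\begin{equation}\label{profile}
r\,S(t)\vec\phi\,(r)=f(t+r)-f(t-r)\quad\text{for a.e. }r>0 .
\end{equation}
For $2\le q<\infty$ we have
\[
\int|\rho\, S(s)\vec\phi\,|^q\,d\nu\le C_q\|\vec\phi\|_\HH^q,\qquad \int_0^\infty|r\phi_0(r)|^q\,\frac{dr}r\le C_q\|\vec\phi\|^q_\HH .
\]
\end{lem}

\begin{proof}
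For Schwartz data, \eqref{profile} holds with the Schwartz function
\[
f(a)=\frac12a\,\phi_0(|a|)-\frac12\int_{|a|}^\infty\rho\,\phi_1(\rho)\,d\rho .
\]
The Fourier transform of $a\phi_j(|a|)$ on $\R$ is a constant multiple of $\xi\hat\phi_j(|\xi|)$, where $\hat\phi_j$ is the transform on $\R^3$. Hence $\|f\|_{\dot H^{1/2}(\R)}\le C\|\vec\phi\|_\HH$, and the first bound follows from~\eqref{semi} and~\eqref{sob}. For the second, we compare $f(\pm r)$ with $f(c)$ and average over $|c|<r$:
\[
\frac{|f(r)-f(-r)|^q}{r}\le C_q\sum_\pm\int_{-r}^r\frac{|f(\pm r)-f(c)|^q}{(\pm r-c)^2}\,dc .
\]
The integral in $r$ of the right side is at most $C_q[f]_q^q$. General data follow by density, since $[f]_2$ controls $f-\int_0^1f$ in $L^2_{\rm loc}$.
\end{proof}

\section{Radiation and exterior cones}\label{radiation}

From now on $u$ is as in Theorem~\ref{main} and $T:=T_+\in(0,\infty]$. Constants implicit in $\lesssim$ depend only on $A$. We set
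\[
w:=ru\ \text{ on }\ \Pi:=[0,T)\times(0,\infty),\qquad w:=0\ \text{ outside }\Pi .
\]
By Proposition~\ref{local}, $\|w\|_{\{s<\tau\}}<\infty$ for each $\tau<T$, and our goal is to prove $\|w\|_\Pi<\infty$. Lemma~\ref{free} gives
\begin{equation}\label{hardy}
\sup_t\int_0^\infty|w(t,r)|^q\,\frac{dr}{r}\lesssim1,\qquad q=2,4,6 .
\end{equation}
In particular, for each time interval $J$ and each $R>0$,
\begin{equation}\label{away}
\|w\|^4_{J\times(R,\infty)}\lesssim|J|/R .
\end{equation}

\subsection{The radiation}

The function $\om$ in the next lemma bounds the increments of both the incoming wave at time $0$ and the outgoing wave at time $T$.

\begin{lem}\label{rep}
There are a null set $N\subset\R$ and a function $\om\ge0$ on $\R^2$ with
\begin{equation}\label{omega}
\iint_{\R^2}\frac{\om(a,b)^2+\om(a,b)^4}{(a-b)^2}\,da\,db<\infty
\end{equation}
such that the following holds, after each $w(t,\cdot)$ is modified on a null set. If $P=(t,r)$ and $P'=(t',r')$ lie in $\Pi$ and $t\pm r,\,t'\pm r'\notin N$, then
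\begin{align}
|w(P)|&\le\om(t+r,t-r)+\int_{D^\pm(P)}|w|^3\,d\nu\qquad\text{for either sign},\label{duh}\\
|w(P)-w(P')|&\le\sum_\pm\om(t\pm r,t'\pm r')+\int_{\Gamma(P)\triangle\Gamma(P')}|w|^3\,d\nu ,\label{side}
\end{align}
where $\triangle$ denotes the symmetric difference.
\end{lem}

\begin{proof}
Let $f_0$ be the function given by Lemma~\ref{free} for $\vec u(0)$. For $0\le\tau<T$ define
\begin{equation}\label{ftau}
f_\tau(a):=f_0(a)+\frac\mu2\int_{\{0<s<\tau,\ \rho>|a-s|\}}w^3\,d\nu .
\end{equation}
For a bounded interval $J$, Fubini's theorem and H\"older's inequality give
\[
\int_J\int_{\{0<s<\tau,\ \rho>|a-s|\}}|w|^3\,d\nu\,da\le\big\|\min(2\rho,|J|)\big\|_{\{0<s<\tau\}}\,\|w\|^3_{\{s<\tau\}}<\infty .
\]
Hence, for $a$ outside a null set $N$, \eqref{ftau} converges absolutely for all $\tau<T$. Since $w^3\,d\nu=\rho u^3\,ds\,d\rho$, Duhamel's formula and~\eqref{dal} show that for every $t$ and a.e.\ $r$,
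\[
r\,S(t-\tau)\vec u(\tau)=f_\tau(t+r)-f_\tau(t-r).
\]
(This extends from smooth sources to the source $u^3\in L^{4/3}([0,\tau]\times\R^3)$ by Proposition~\ref{strich} and the preceding estimate.) By~\eqref{semi}, Lemma~\ref{free} and~\eqref{bound}, we get $[f_\tau]_2+[f_\tau]_4\lesssim1$. Fix a sequence $\tau_n\nearrow T$ and put
\[
\om(a,b):=|f_0(a)-f_0(b)|+\liminf_{n\to\infty}|f_{\tau_n}(a)-f_{\tau_n}(b)| .
\]
Fatou's lemma gives~\eqref{omega}.

Let $a=t+r$ and $b=t-r$. Taking $\tau=t$ above, we may use the representative $w(P)=f_t(a)-f_t(b)$. For $s<t$ we have $|a-s|=r+|s-t|$ and $|b-s|=\big|r-|s-t|\big|$. For $s>t$ these two values are interchanged. So~\eqref{ftau} yields, for $t\le\tau<T$,
\begin{align*}
w(P)&=f_0(a)-f_0(b)-\frac\mu2\int_{D^-(P)}w^3\,d\nu\\
&=f_\tau(a)-f_\tau(b)-\frac\mu2\int_{D^+(P)\cap\{s<\tau\}}w^3\,d\nu\\
&=f_0(a)-f_\tau(b)+\frac\mu2\int_{\Gamma(P)\cap\{s<\tau\}}w^3\,d\nu .
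\end{align*}
Set $\tau=\tau_n$, take absolute values, and pass to the lower limit. The first two lines give~\eqref{duh}. The same steps, applied to the difference of the third line at $P$ and at $P'$, give~\eqref{side}.
\end{proof}

\subsection{Finiteness on exterior cones}

Let $\ell(t,r):=\om(t+r,t-r)$. It belongs to $L^4(\nu)$ by~\eqref{omega}. Suppose that $E\subset\Pi$ and that, for one fixed sign, $D^\pm(P)\cap\Pi\subset E'$ for all $P\in E$. Then~\eqref{duh} and~\eqref{K} give
\begin{equation}\label{small}
\|w\|_E\le\|\ell\|_E+C_0\|w\|_{E'}^3 .
\end{equation}
Fix $\de>0$ with $8C_0\de^2<1$. A continuous function $x\ge0$ on an interval that satisfies $x\le\de+C_0x^3$ never equals $2\de$. If it is below $2\de$ at one point, it is therefore below $2\de$ everywhere. We call this the continuity argument.

\begin{lem}\label{ext}
If $T<\infty$, then $\|w\|_{\Gamma(T,0)}<\infty$. If $T=\infty$, then $\|w\|_{\Gamma(t,0)}<\infty$ for every $t\ge0$.
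\end{lem}

\begin{proof}
Let $T<\infty$, and choose $t_0\in(0,T)$ with $\|\ell\|_{\{t_0<s<T\}}\le\de$. For $R>0$, the set $E_R=\Gamma(T,R)\cap\{t_0<s<T\}$ contains $D^+(P)\cap\Pi$ whenever it contains $P$. By~\eqref{away}, $\|w\|_{E_R}$ is finite, continuous in $R$, and tends to $0$ as $R\to\infty$. By~\eqref{small} and the continuity argument, $\|w\|_{E_R}\le2\de$ for all $R>0$. Letting $R\to0$ proves the first claim.

Let $T=\infty$, and choose $R$ with $\|\ell\|_{\Gamma(0,R)}\le\de$. The set $\Gamma(0,R)\cap\{0\le s<\tau\}$ contains $D^-(P)\cap\Pi$ whenever it contains $P$. The continuity argument in $\tau$ gives $\|w\|_{\Gamma(0,R)}\le2\de$. The rest of $\Gamma(t,0)\cap\Pi$ lies in the strip $s-t<\rho\le s+R$. For $s>t+1$, H\"older's inequality and~\eqref{hardy} give
\[
\int_{s-t}^{s+R}w^4\,\frac{d\rho}{\rho^2}\le\Big(\int_0^\infty w^6\,\frac{d\rho}\rho\Big)^{2/3}\Big(\int_{s-t}^{s+R}\frac{d\rho}{\rho^4}\Big)^{1/3}\lesssim\frac{(t+R)^{1/3}}{(s-t)^{4/3}} .
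\]
This is integrable over $s>t+1$, and $\|w\|_{\{s\le t+1\}}$ is finite.
\end{proof}

\section{Smallness via Gronwall's inequality}\label{gronwall}

We measure the radiation seen from the point $(t,0)$ at scales below $R$ by
\[
\RR(t,R):=\iint_{|a-t|,\,|b-t|<2R}\frac{\om(a,b)^2+\om(a,b)^4}{(a-t)^2+(b-t)^2}\,da\,db .
\]
Suppose that the solution is small at large scales and the radiation is small at small scales. The main estimate says that if these two ranges overlap enough, then the solution is small on the whole cone.

\begin{prop}\label{key}
There is $\e_0=\e_0(A)\in(0,1)$ with the following property. Let $0<\e\le\e_0$, $t\in[0,T)$, $R_1>0$ and $R_2=R_1\exp(\e^{-2})$. If
\begin{equation}\label{hyp}
\|w\|_{\Gamma(t,0)\cap\{\rho>R_1\}}\le\e\qquad\text{and}\qquad\RR(t,R_2)\le\e^4,
\end{equation}
then $\|w\|^4_{\Gamma(t,0)}\lesssim\e$.
\end{prop}

In this section $t$ is fixed, and $L^p$ norms of functions of $r$ are taken with respect to $dr/r$. Fix a nonnegative $\psi\in C_0^\infty(1,2)$ with $\int\psi(\la)\,d\la=1$, and define
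\begin{align*}
m(r)&:=\Big(\frac1r\int_{t-r}^{t+r}w(s,r)^4\,ds\Big)^{1/4},&
y(r)&:=\int_1^2\psi(\la)\,w(t,\la r)\,d\la,\\
G(r)&:=\int_r^\infty\Big(\frac r\rho\Big)^{1/4}m(\rho)^3\,\frac{d\rho}\rho,&
e_q(r)&:=\Big(\frac1{r^2}\iint_{|a-t|,\,|b-t|<2r}\om^q\,da\,db\Big)^{1/q}.
\end{align*}
Here $m$ is the size of $w$ at scale $r$ and $y$ is an average of $w$ at that scale. The functions $G$ and $e_q$ will bound the effects of the nonlinearity and of the radiation. We have
\begin{equation}\label{my}
\|m\|_{L^4(r,\infty)}=\|w\|_{\Gamma(t,0)\cap\{\rho>r\}},\qquad G(r)\le\|m\|^3_{L^4(r,\infty)},\qquad\|y\|_{L^2(0,\infty)}\lesssim1 .
\end{equation}
These follow, in order, from Fubini's theorem, H\"older's inequality, and Minkowski's inequality together with~\eqref{hardy}.

\begin{lem}\label{system}
For every $r>0$,
\begin{equation}\label{sys}
m(r)\lesssim|y(r)|+e_4(r)+G(r),\qquad|ry'(r)|\lesssim e_2(r)+G(r).
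\end{equation}
\end{lem}

\begin{proof}
Consider the points $(s,r)$ with $|s-t|<r$ and the points $(t,\la r)$ with $1<\la<2$. By the triangle inequality, each such point $P$ satisfies
\[
\Gamma(t,2r)\subset\Gamma(P)\subset\Gamma(t,0)\cap\{\rho>r\}.
\]
For two such points, $\Gamma(P)\triangle\Gamma(P')$ is thus contained in the set where $\rho>r$ and $\rho-2r\le|s-t|<\rho$. Each slice of this set at fixed $\rho$ has length at most $4r$. H\"older's inequality in $s$ gives
\begin{equation}\label{strip}
\int_{\Gamma(P)\triangle\Gamma(P')}|w|^3\,d\nu\le\int_r^\infty(4r)^{1/4}\big(\rho\,m(\rho)^4\big)^{3/4}\,\frac{d\rho}{\rho^2}=\sqrt2\,G(r).
\end{equation}

Apply~\eqref{side} with $P=(s,r)$ and $P'=(t,\la r)$, and integrate against $\psi(\la)\,d\la$. For a.e.\ $s\in(t-r,t+r)$ we obtain
\[
|w(s,r)|\lesssim|y(r)|+G(r)+\sum_\pm\int_1^2\om(s\pm r,t\pm\la r)\,d\la .
\]
This is trivially true when $s\notin[0,T)$, since then $w(s,r)=0$. Taking fourth powers, using Jensen's inequality in $\la$, and averaging in $s$ gives the first bound.

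Next, $y(r)=r^{-1}\int\psi(\rho/r)\,w(t,\rho)\,d\rho$ is smooth. Since $\tilde\psi:=-(\la\psi)'$ has mean zero,
\[
ry'(r)=\int_1^2\tilde\psi(\la)\,w(t,\la r)\,d\la=\int_1^2\!\!\int_1^2\tilde\psi(\la)\big[w(t,\la r)-w(t,\la'r)\big]\,d\la\,d\la' .
\]
The second bound follows from~\eqref{side}, \eqref{strip} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We first bound the radiation terms. On the square that defines $e_q(r)$ we have $d^2:=(a-t)^2+(b-t)^2\le8r^2$. Also $\int_{d/\sqrt8}^\infty r^{-3}\,dr=4d^{-2}$. Hence
\begin{equation}\label{e}
\|e_2\|^2_{L^2(0,R_2)}+\|e_4\|^4_{L^4(0,R_2)}+\|e_4\|^4_{L^\infty(0,R_2)}\lesssim\RR(t,R_2)\le\e^4 .
\end{equation}

Next we choose a starting scale. Since $\|y\|_{L^2}\lesssim1$ and $\log(R_2/R_1)=\e^{-2}$, there is $R\in[R_1,R_2]$ with $|y(R)|\lesssim\e$. By~\eqref{my} and~\eqref{hyp}, $G(R)\le\e^3$. For $0<r\le R$ set
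\[
X(r):=\int_r^Rm(\rho)^6\,\frac{d\rho}\rho .
\]
By~\eqref{away} and~\eqref{hyp}, $\|m\|_{L^4(r,\infty)}$ is finite for every $r>0$. So $G$ is locally bounded on $(0,R]$, and by~\eqref{sys} so is $m$. Thus $X$ is finite and continuous, with $X(R)=0$.

We now bound $G$ and $y$ in terms of $X$. For $r\le\rho\le R$,
\[
G(\rho)=\Big(\frac\rho R\Big)^{1/4}G(R)+\int_\rho^R\Big(\frac\rho\sigma\Big)^{1/4}m(\sigma)^3\,\frac{d\sigma}\sigma .
\]
In the variable $\log\rho$, the last term is the convolution of $m^3\mathbf 1_{(r,R)}$ with a kernel in $L^1\cap L^2$. Young's inequality gives
\begin{equation}\label{G}
\|G\|_{L^p(r,R)}\lesssim\e+X(r)^{1/2},\qquad2\le p\le\infty .
\end{equation}
By~\eqref{my}, \eqref{sys}, \eqref{e} and~\eqref{G},
\begin{equation}\label{y}
y(r)^2\le y(R)^2+2\|y\|_{L^2(r,R)}\|\rho y'\|_{L^2(r,R)}\lesssim\e+X(r)^{1/2}.
\end{equation}
In particular $y^6\lesssim y^2(\e^2+X)$ on $(0,R]$.

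Raise the first bound in~\eqref{sys} to the sixth power and integrate over $(r,R)$. Using $\|y\|_{L^2}\lesssim1$, \eqref{e}, and~\eqref{G} with $p=6$, we find
\[
X(r)\le C_1\Big(\e^2+X(r)^3+\int_r^Ry(\rho)^2X(\rho)\,\frac{d\rho}\rho\Big),\qquad C_1=C_1(A).
\]
On any interval $[r_0,R]$ where $C_1X^2\le\frac12$, the cubic term can be absorbed on the left. Gronwall's inequality then gives
\[
X(r)\le2C_1\e^2\exp\big(2C_1\|y\|^2_{L^2}\big)\le C_2\e^2,\qquad C_2=C_2(A).
\]
Choose $\e_0$ so that $C_1C_2^2\e_0^4<\frac12$. By continuity, $X\le C_2\e^2$ on all of $(0,R]$.

Now~\eqref{G} and~\eqref{y} give $\|G\|_{L^4(0,R)}\lesssim\e$ and $y^2\lesssim\e$ on $(0,R]$. By~\eqref{sys},
\[
\|m\|^4_{L^4(0,R)}\lesssim\e\|y\|^2_{L^2}+\|e_4\|^4_{L^4(0,R)}+\|G\|^4_{L^4(0,R)}\lesssim\e .
\]
Since $\|m\|_{L^4(R,\infty)}\le\e$ by~\eqref{hyp}, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

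By Proposition~\ref{local} and time reversal, it suffices to find $t<T$ with $\|w\|_{\{s\ge t\}}<\infty$. Fix $\e\le\e_0$, depending only on $A$, so small that the conclusion of Proposition~\ref{key} implies
\begin{equation}\label{cone}
C_0\|w\|^3_{\Gamma(t,0)}\le\de/2 .
\end{equation}

\emph{Step 1: the exterior cone.} We verify~\eqref{hyp}, and hence~\eqref{cone}, for all $t$ close to $T$. Since $(a-b)^2\le2(a-t)^2+2(b-t)^2$, the integrand of $\RR(t,R)$ is at most twice the integrable function in~\eqref{omega}.

Suppose that $T=\infty$. By dominated convergence, $\RR(t,\infty)\le\e^4$ for all large $t$. For each such $t$, Lemma~\ref{ext} shows that the first condition in~\eqref{hyp} holds once $R_1$ is large.

Suppose that $T<\infty$. By Lemma~\ref{ext}, $\|w\|_{\Gamma(T,0)\cap\{s\ge t_0\}}\le\e/2$ for some $t_0\in(0,T)$. We replace $u$ by $u(t_0+\cdot)$, which obeys~\eqref{bound} with the same $A$, and we define $T$, $w$ and $\om$ for this new solution. Then $\|w\|_{\Gamma(T,0)}\le\e/2$. By absolute continuity of the integral~\eqref{omega}, there is $R_2>0$ such that $\RR(t,R_2)\le\e^4$ for all $t$. With $R_1=R_2\exp(-\e^{-2})$,
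\[
\|w\|_{\Gamma(t,0)\cap\{\rho>R_1\}}\le\|w\|_{\Gamma(T,0)}+\|w\|_{\{\rho>R_1,\ t<s+\rho\le T\}} .
\]
The last term tends to $0$ as $t\nearrow T$, by~\eqref{away} and dominated convergence. So~\eqref{hyp} holds in this case too.

\emph{Step 2: the interior cone.} Fix $t$ so close to $T$ that~\eqref{cone} holds and $\|\ell\|_{\{t<s<T\}}\le\de/2$. For $t\le\tau<T$ let
\[
E_\tau:=\{(s,\rho):\ 0<\rho\le s-t,\ s<\tau\}.
\]
If $P=(t',r')\in E_\tau$ and $(s,\rho)\in D^-(P)$, then $s<\tau$ and $s+\rho>t'-r'\ge t$. Thus $D^-(P)\subset E_\tau\cup\Gamma(t,0)$, and~\eqref{small} gives
\[
\|w\|_{E_\tau}\le\|\ell\|_{E_\tau}+C_0\|w\|^3_{\Gamma(t,0)}+C_0\|w\|^3_{E_\tau}\le\de+C_0\|w\|^3_{E_\tau}.
\]
The left side is finite and continuous in $\tau$, and it vanishes at $\tau=t$. By the continuity argument it stays below $2\de$. The sets $E_\tau$, $\tau<T$, together with $\Gamma(t,0)$ cover $\{t\le s<T\}$. Hence $\|w\|_{\{s\ge t\}}<\infty$, which proves Theorem~\ref{main}. \qed

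\end{document}
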